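\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{amsmath,amssymb,cite,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Groot}{\Gamma_{\rm root}}
\newcommand{\Gext}{\Gamma_{\rm ext}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\LARGE\bfseries Lattice Weak Gravity Violation\\ \vspace{.2cm} without a Center}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\noindent
The Lattice Weak Gravity Conjecture (LWGC) asks for a superextremal particle of every allowed charge. It fails in some string vacua, and Reece and Rudelius recently proposed that the center of the gauge group limits the failure: the coarseness of the superextremal sublattice should not exceed the largest order of a central element, so that a centerless group obeys the LWGC. We show that this proposal is false. Supersymmetric heterotic vacua with the centerless groups $G_2\times G_2$, $G_2\times F_4$ and $SO(3)$ have coarseness $3$, $2$ and $4$, and a vacuum whose center has exponent $2$ has coarseness $12$. One of our examples is exactly solvable and violates the LWGC at infinitely many sites. We also prove that the proposal does hold, at tree level, in every heterotic vacuum for which an invariant $D$ of the current algebra is at most $1$. We list all such algebras and show that the threshold cannot be raised. Finally, allowing abelian factors, we construct a weakly coupled six-dimensional vacuum of coarseness $263$.

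\vspace{1cm}
\end{titlepage}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

According to the Weak Gravity Conjecture (WGC) \cite{AMNV}, every gauge force in quantum gravity comes with a superextremal particle, one whose charge and mass obey
\be
\frac{|q|}{m}\geq \frac{|Q|}{M}\Big|_{\text{extremal BH}}\,.
\ee
The Lattice WGC (LWGC) \cite{HRR15} demands such a particle at each site of the charge lattice $\Gamma$. This is too strong \cite{HRR16}, and modular invariance supports only the Sublattice WGC \cite{HRR16,MSS,HL}, in which a finite-index sublattice $\Gext\subseteq\Gamma$ is populated. The failure of the LWGC is measured by the \emph{coarseness} $k$, the least positive integer for which every site of $k\Gamma$ has a superextremal particle. For a nonabelian group $G$, these statements are applied to the Cartan torus, and $\Gamma$ is the weight lattice of $G$.

What controls $k$? The authors of \cite{Confined} found that LWGC violation is accompanied by confined monopoles of fractional charge, whose charge lattice $\tilde\Gamma_{\rm con}$ satisfies
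\be
\Gext\supseteq\tilde\Gamma_{\rm con}^\vee\,.
\label{duality}
\ee
Reece and Rudelius \cite{RR} extended this relation to nonabelian heterotic orbifolds. In their examples, $\Gext$ is the weight lattice of $G/K$ for a finite central subgroup $K$. This led them to propose what we will call the \emph{center bound},
\be
k\leq z(G)\,,
\label{center}
\ee
where $z(G)$ is the largest order of an element of the center $Z(G)$. In particular, the LWGC should hold whenever the center is trivial. They confirmed this for the $E_8$ of the 9d CHL string.

In this paper we obtain three results on this question.

First, the center bound is false. Table~\ref{tab.summary} lists supersymmetric heterotic vacua that violate it. In the 7d example the spectrum is exact in $\alpha'$, and four ninths of the sites of the $G_2\times G_2$ lattice have no superextremal particle. The 6d counterexamples have no $U(1)$ factors at all, and in one of them the gauge group is simple.

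\begin{table}[ht]
\centering
\def\arraystretch{1.25}
\begin{tabular}{|l|l|c|c|c|c|}\hline
Background & Gauge group or algebra & Levels & $z(G)$ & $k$ & Section\\ \hline
$T^3$, $\ZZ_3$ triple & $G_2\times G_2$ & $1,1$ & 1 & 3 & \S\ref{s.triple}\\
K3 & $G_2\times G_2$ & $1,1$ & 1 & 3 & \S\ref{s.E8}\\
K3 & $G_2\times F_4$ & $1,1$ & 1 & 2 & \S\ref{s.E8}\\
K3 & $SO(3)$ & $8$ & 1 & 4 & \S\ref{ss.SO3}\\
K3 & $\mf{su}(2)\oplus\mf{so}(12)$ & $5,1$ & 2 & 10 & \S\ref{ss.twelve}\\
K3 & $\mf{su}(2)\oplus\mf{so}(8)$ & $6,1$ & 2 & 12 & \S\ref{ss.twelve}\\ \hline
K3 & $\mf{su}(2)\oplus\mf{so}(8)\oplus\mf u(1)^5$ & $1,1$ & $\infty$ & 263 & \S\ref{s.lines}\\ \hline
\end{tabular}
\caption{The vacua studied below and their coarseness $k$. The first six violate \eqref{center}. The first line refers to states neutral under the $U(1)$s of the torus, as does the 9d example of \cite{RR}. The K3 values hold at sufficiently large volume.}
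\label{tab.summary}
\end{table}

Second, the center bound is true under a condition that depends only on the gauge algebra and its Kac--Moody levels. We define an additive invariant $D$ and show that, in any perturbative heterotic vacuum with $D\leq1$, the whole root lattice is superextremal. We determine all current algebras with $D\leq1$. They include those of all the examples in \cite{RR}. The next possible value is $D=7/6$, and the $G_2\times F_4$ vacuum shows that the conclusion already fails there.

Third, the coarseness can be much larger than in previous examples. Those of \cite{HRR16} have $k\leq3$, and \cite{Confined} describes a construction that appears to give $k=21$. A sum of line bundles on K3 gives $k=263$.

The mechanism is simple. A gauge bundle projects the 10d charges onto a subspace, which shortens them without making the states any lighter. The same effect spoils the LWGC under Higgsing in abelian field theory \cite{Saraswat,Confined}, and projections of the charge lattice are the standard source of higher-level and non-simply laced algebras in string theory \cite{DM}. The existence of \emph{some} superextremal sublattice in the nonabelian setting was shown in \cite{HRR17}, and it has been studied with elliptic genera in \cite{LLW,CKS}. To determine $k$ one must also prove that states are absent, which an index cannot do. Most of the backgrounds we use are well known, and our contribution is the computation of their coarseness.

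We work at string tree level. All violations are strict inequalities, so at any given site they persist at sufficiently weak coupling. They also violate the stronger nonabelian conjecture of \cite{HRR17}, which asks for a prescribed highest weight. Our positive result concerns the Cartan version.

In \S\ref{s.review} we collect the facts we need about heterotic spectra, and in \S\ref{s.holds} we prove the center bound for $D\leq1$. The counterexamples occupy \S\ref{s.triple}--\S\ref{s.SO32}, and the vacuum with $k=263$ is built in \S\ref{s.lines}. Open problems are discussed in \S\ref{s.disc}.

\section{Review: Charges and Masses in Heterotic Vacua}\label{s.review}

This section fixes conventions and assembles the two tools used throughout. Spectral flow bounds the coarseness from above, and the large-volume spectrum bounds it from below.

\subsection{Extremality and spectral flow}\label{ss.flow}

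Let $G$ be the connected gauge group generated by the left-moving currents, with weight lattice $\Gamma$ and root lattice $\Groot$. We normalize charges so that a charge $q$ contributes $q^2/2$ to the left-moving conformal weight. For a weight $\lambda$ of a simple factor at level $\ell$, this means
\be
q^2=|\lambda|^2/\ell\,,
\ee
where long roots have $|\alpha|^2=2$. Extremal dilatonic black holes with purely left-moving charge have $\alpha'M^2/4=Q^2/2$ \cite{Sen,HRR15}. As in \cite{HRR16,RR}, a state is therefore superextremal when
\be
\frac{\alpha'm^2}{4}\leq\frac{q^2}{2}\,.
\label{superext}
\ee
These black holes involve only the metric, the dilaton and one gauge field, so they are solutions in all of our vacua. The counterexamples need nothing more, since any lighter black holes would make the violation worse.

A holomorphic operator of the internal CFT with integer weight $h\geq1$ and charge $q$ always gives a physical state. In light-cone gauge, pair it with the right-moving half of the graviton and add $h-1$ units of transverse right-moving oscillators. The state is level matched, survives the GSO projection, and has
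\be
\frac{\alpha'm^2}{4}=h-1\,.
\label{holomass}
\ee

Let $\Gamma^*$ be the lattice dual to $\Gamma$ under the inner product above. Suppose that all gauge bosons come from left-moving currents. Then modular invariance implies \cite{HRR16,MSS} that $\Gamma^*\subseteq\Gamma$ and that the spectrum of the internal CFT is invariant under
\be
q\to q+\mu\,,\qquad h-\frac{q^2}{2}\ \text{ and }\ \tilde h\ \text{ fixed}\,,\qquad\mu\in\Gamma^*\,.
\label{flow}
\ee
Flowing the identity gives a holomorphic operator of weight $\mu^2/2$. Hence $\Gamma^*$ is even, and by \eqref{holomass} it is superextremal. When $\mu$ is in the coroot lattice, \eqref{flow} is part of the affine Weyl group and holds whatever other gauge fields are present. Only this case will be needed in vacua with graviphotons. For a recent treatment of the remaining flows as simple currents, see \cite{LNP}.

These facts give a general upper bound on $k$ for semisimple $G$. Let $r_i\in\{1,2,3\}$ be the ratio of squared root lengths in the $i$th factor. The coroot of $\alpha$ is $2\alpha/\alpha^2$, which equals $\ell_i\alpha$ for a long root and $\ell_ir_i\alpha$ for a short one. Since $z(G)\,\Gamma\subseteq\Groot$,
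\be
k\leq z(G)\cdot{\rm lcm}_i(\ell_ir_i)\,.
\label{general}
\ee
The center bound would remove the second factor. We will see that \eqref{general} can be saturated with that factor nontrivial.

\subsection{Compactification at large volume}\label{ss.large}

Let $\Lambda$ be the even unimodular charge lattice of the 10d theory. A 10d state of charge $P\in\Lambda$ has
\be
\frac{\alpha'm^2}{4}\geq\frac{P^2}{2}-1\,.
\label{tend}
\ee
Compactify on a smooth manifold of size $R$ with a smooth gauge bundle. Let $\mf t\subseteq\Lambda\otimes\mathbb R$ be the Cartan subalgebra of the part of the 10d group that remains massless, and let $\pi$ be the orthogonal projection onto $\mf t$. Put $\Lambda_\perp=\Lambda\cap\mf t^\perp$. In all of our examples $\Gamma=\pi(\Lambda)$, and unimodularity gives \cite{CS}
\be
\Gamma^*=\Lambda\cap\mf t\,,\qquad\Gamma/\Gamma^*\cong\Lambda_\perp^*/\Lambda_\perp\,,
\label{glue}
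\ee
where the isomorphism sends $\pi(P)$ to $P-\pi(P)$. Define
\be
\delta(q)=\min_{P\in\Lambda,\ \pi(P)=q}\frac{P^2-q^2}{2}\,.
\label{delta}
\ee
This is half the minimal norm in the corresponding class of $\Lambda_\perp^*/\Lambda_\perp$, so it depends only on $q$ modulo $\Gamma^*$.

Now take $R\to\infty$ at fixed shape. The curvatures of the metric and bundle scale as $R^{-2}$, strings stretched around the manifold become heavy, and there are no singularities to support twisted sectors. The states whose masses stay bounded are then Kaluza--Klein modes of 10d string states, and internal momentum can only raise their mass. For fixed $q$, \eqref{tend} gives
\be
\frac{\alpha'm^2}{4}\geq\frac{q^2}{2}+\delta(q)-1-o(1)\qquad(R\to\infty)\,.
\label{largeR}
\ee
This standard description of the large-volume spectrum is the only approximation in $\alpha'$ that we make. By \eqref{superext}, a site with $\delta(q)>1$ violates the LWGC once $R$ is large enough.

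We will use the following consequence repeatedly:
\begin{quote}
\emph{If every nonzero subgroup of the form $k'\cdot(\Gamma/\Gamma^*)$ contains a class with $\delta>1$, then at sufficiently large $R$ the coarseness equals the exponent of $\Gamma/\Gamma^*$.}
\end{quote}
Indeed, for each $k'$ smaller than the exponent, choose a site of $k'\Gamma$ with $\delta>1$. There are finitely many chosen sites, so all of them violate the LWGC at large $R$. When $k'$ equals the exponent, $k'\Gamma\subseteq\Gamma^*$ is superextremal by spectral flow.

\section{When the Center Bound Holds}\label{s.holds}

The weight lattice of $G/K$ contains $\Groot$ for every central $K$. The essential question is therefore whether the root lattice is superextremal. In this section we give a sufficient condition that applies to any perturbative heterotic vacuum, geometric or not.

\subsection{States built from currents}

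Every vacuum contains the operators built from the gauge currents alone, which form the vacuum module of the affine algebra. For $q\in\Groot$, let $n(q)$ be the lowest conformal weight at which the charge $q$ appears in this module, and define
\be
\delta_0(q)=n(q)-\frac{q^2}{2}\,,\qquad D=\max_{q\in\Groot}\delta_0(q)\,.
\ee
The number $\delta_0(q)$ is the lowest weight of the corresponding parafermion module \cite{Gepner}. By \eqref{holomass}, each nonzero $q\in\Groot$ is carried by a state with
\be
\frac{\alpha'm^2}{4}=\frac{q^2}{2}+\delta_0(q)-1\,.
\label{vacmass}
\ee
Thus $\Groot$ is superextremal whenever $D\leq1$. The vacuum module of a direct sum is a tensor product, so $D$ is the sum of the invariants $D(\mf g,\ell)$ of the simple factors.

To compute these, we use \cite[Prop.~12.5(a)]{Kac}: the weights of an integrable highest-weight module of positive level are the affine Weyl images of the dominant weights lying below the highest weight. The function $\delta_0$ is invariant under the affine Weyl group. We may therefore restrict to dominant $\lambda\in\Groot$ with $\langle\lambda,\theta^\vee\rangle\leq\ell$, where $\theta$ is the highest root. Such a $\lambda$ appears at conformal weight $n$ exactly when $n\theta-\lambda$ is a nonnegative sum of simple roots. Writing $\lambda=\sum_ic_i\alpha_i$ and $\theta=\sum_ia_i\alpha_i$, we obtain
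\be
D(\mf g,\ell)=\max_\lambda\left(n_\lambda-\frac{|\lambda|^2}{2\ell}\right),\qquad n_\lambda=\max_i\left\lceil\frac{c_i}{a_i}\right\rceil\,.
\label{Dformula}
\ee

\subsection{Classification}

We first exclude all but the lowest levels. The only operators of weight 1 in the vacuum module are the currents. A nonzero vector of $\Groot$ that is not a root therefore has $n\geq2$. If $\nu$ is the least value of $|\lambda|^2$ among such vectors, then
\be
D(\mf g,\ell)\geq2-\frac{\nu}{2\ell}\,.
\ee
The values of $\nu$ are read off from the root lattices:
\[
\begin{array}{c|cccccc}
\mf g&A_1&A_2&A_{N\geq3},\,D_N,\,E_N,\,B_2&B_{N\geq3},\,C_3,\,F_4&G_2&C_{N\geq4}\\ \hline
\nu&8&6&4&3&8/3&2
\end{array}
\]
In each column, $\ell>\nu/2$ implies $D\geq6/5$. The cases with $\ell\leq\nu/2$ are evaluated from \eqref{Dformula} in Table~\ref{tab.D}. For the infinite families in that table, the relevant weights are:
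\begin{itemize}
\item $C_N$ at level 1: the fundamental weights $\omega_{2j}$.
\item $A_{N-1}$ at level 2: the vectors $(1^j,0^{N-2j},(-1)^j)$.
\item $D_N$ at level 2: the vectors $(2,0^{N-1})$ and $(1^{2j},0^{N-2j})$, where the last sign may be flipped if $2j=N$.
\end{itemize}
At level 2, the nonzero weights other than $\theta$ are $\omega_1+\omega_6$ for $E_6$, $\omega_6$ and $2\omega_7$ for $E_7$, and $\omega_1$ for $E_8$, in Bourbaki's labeling.

\begin{table}[ht]
\centering
\def\arraystretch{1.25}
\begin{tabular}{|c|l|l|c|}\hline
$\ell$&$\mf g$&$(|\lambda|^2,n_\lambda)$ for nonzero $\lambda$&$D$\\ \hline
1&$A_N,\,D_N,\,E_N$&none&0\\
1&$B_N,\,F_4$&$(1,1)$&$1/2$\\
1&$G_2$&$(2/3,1)$&$2/3$\\
1&$C_N$&$(j,j)$, \ $1\leq j\leq N/2$&$\lfloor N/2\rfloor/2$\\ \hline
2&$A_{N-1}$&$(2j,j)$, \ $1\leq j\leq N/2$&$\lfloor N/2\rfloor/2$\\
2&$D_{N\geq4}$&$(2j,j)$, \ $1\leq j\leq N/2$&$\lfloor N/2\rfloor/2$\\
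2&$B_2$&$(1,1),\,(2,1),\,(4,2)$&1\\
2&$E_6,\,E_8$&$(2,1),\,(4,2)$&1\\
2&$E_7$&$(2,1),\,(4,2),\,(6,3)$&$3/2$\\ \hline
3&$A_1$&$(2,1)$&$2/3$\\
3&$A_2$&$(2,1),\,(6,2)$&1\\ \hline
4&$A_1$&$(2,1),\,(8,2)$&1\\ \hline
\end{tabular}
\caption{The invariant $D(\mf g,\ell)$ for $\ell\leq\nu/2$. All other cases have $D\geq6/5$.}
\label{tab.D}
\end{table}

Denoting $\mf g$ at level $\ell$ by a second subscript, the simple factors with $0<D\leq1$ are
\be
\begin{aligned}
D=\tfrac12:&\quad B_{N,1},\ C_{3,1},\ F_{4,1},\ A_{1,2},\ A_{2,2}\,;\\
D=\tfrac23:&\quad G_{2,1},\ A_{1,3}\,;\\
D=1:&\quad C_{4,1},\ C_{5,1},\ A_{3,2},\ A_{4,2},\ B_{2,2},\ D_{4,2},\ D_{5,2},\ E_{6,2},\ E_{8,2},\ A_{2,3},\ A_{1,4}\,.
\end{aligned}
\label{list}
\ee
A current algebra thus has $D\leq1$ precisely when, apart from any number of simply laced factors at level 1, it contains at most one factor from \eqref{list} or exactly two from its first line. Every other algebra has $D\geq\frac12+\frac23=\frac76$.

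\subsection{Consequences}

Suppose that $D\leq1$. We have shown that $\Groot$ is superextremal. For semisimple $G$ we have $z(G)\,\Gamma\subseteq\Groot$, so the center bound \eqref{center} holds, and so does the LWGC if the center is trivial.

If all gauge bosons are left-moving, we can also include $U(1)$ factors. The flow \eqref{flow} takes the operators above to holomorphic operators with the same value of $h-q^2/2$. Hence
\be
\Gext=\Groot+\Gamma^*
\ee
is superextremal. It has finite index in $\Gamma$, so its annihilator $K$ in the maximal torus is finite. Since $K$ acts trivially on the roots, it is central. Therefore $\Gext$ is the weight lattice of $G/K$, which is the pattern observed in \cite{RR}.

The orbifolds of \cite{RR} have $D=0$. In that case the conclusion is already a consequence of the spectral flow in \cite{HRR16,HRR17}. Their 9d example has the algebra $E_{8,2}$ with $D=1$, which explains why they found the LWGC to be exactly saturated. The same $E_8$ lattice is superextremal in any other vacuum with this current algebra.

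\section{Example 1: 7d Heterotic String Theory with a $\ZZ_3$ Triple}\label{s.triple}

Our first counterexample is a close relative of the 9d example of \cite{RR}. It is again a torus with discrete Wilson lines, preserving sixteen supercharges.

\subsection{Gauge group}

The group $E_8$ contains $G_2\times F_4$, with
\be
\mathbf{248}=(\mathbf{14},\mathbf1)+(\mathbf1,\mathbf{52})+(\mathbf7,\mathbf{26})\,.
\ee
There are triples of commuting order-3 elements of $F_4$ whose centralizer in $E_8$ has identity component $G_2$ \cite{BFM}. Taking one such triple in each $E_8$, with opposite Chern--Simons invariants, gives a consistent compactification on $T^3$, which can be written as an asymmetric orbifold \cite{Triples}. At generic radii the gauge group is $G_2\times G_2\times U(1)^6$, where the $U(1)$s couple to momentum and winding. Both $G_2$ factors are at level 1.

In each $E_8$ lattice, the long roots of $G_2$ span an $A_2$ sublattice, whose orthogonal complement is $E_6$. The weight lattice of $G_2$ is $A_2^*$, generated by the short roots, which have norm $2/3$. Thus
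\be
\Gamma=\Groot=A_2^*\oplus A_2^*\,,\qquad\Gamma^*=A_2\oplus A_2\,,\qquad\Gamma/\Gamma^*=\ZZ_3\times\ZZ_3\,.
\ee
Both nonzero classes of $E_6^*/E_6$ have minimal norm $4/3$, so
\be
\delta(q_1,q_2)=\frac23\times\#\{i:q_i\notin A_2\}\,.
\label{G2delta}
\ee

\subsection{LWGC violation}

A state that is neutral under $U(1)^6$ has neither momentum nor winding on the torus. It is a 10d string state invariant under the Wilson lines, and its mass equals its 10d mass. For these states \eqref{largeR} holds with no error term, at any radii. Whenever $q_1,q_2\notin A_2$, every such state therefore obeys
\be
\frac{\alpha'm^2}{4}\geq\frac{q^2}{2}+\frac13\,.
\label{exactviol}
\ee
The states \eqref{vacmass} saturate this inequality. They also show that all other sites are superextremal, because $\delta_0\leq2/3$ there. The LWGC fails at exactly four of the nine classes in $\Gamma/\Gamma^*$.

The smallest violating charge can be checked at a glance. Let $q_1$ and $q_2$ be short roots. Then $q^2=4/3$, and superextremality requires $\alpha'm^2/4\leq2/3$. But a 10d state charged under both $E_8$ factors is massive, so $\alpha'm^2/4\geq1$.

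Both $q$ and $2q$ violate the LWGC, whereas $3\Gamma$ lies in the coroot lattice. The coarseness is $k=3$, although $G_2\times G_2$ has trivial center. Including the $U(1)$s does not rescue the form $G/K$: our charge $q$ is a sum of two roots, so it belongs to the weight lattice of every central quotient of the full gauge group.

\subsection{Confined monopoles}

The monopole construction of \cite{Confined,RR} assumes that vacua with different discrete Wilson lines are joined by domain walls, through which monopoles can be pushed. Let us grant this assumption for the present subsection. The $E_8\times E_8$ monopoles of the vacuum without Wilson lines have charges in $\Lambda$. They become monopoles of the triple with $G_2\times G_2$ magnetic charges in $\pi(\Lambda)$, and those outside the genuine magnetic lattice $\Gamma^*$ must be confined. The dual of $\pi(\Lambda)$ is $\Gamma^*$, which is superextremal. So the relation \eqref{duality} is satisfied.

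What fails is the step from \eqref{duality} to the center bound. A confined monopole whose magnetic charge is a short root has Dirac pairing $2/3$ with the corresponding W-boson. It is not a monopole of any group with Lie algebra $\mf g_2\oplus\mf g_2$. More generally, $\Gamma^*$ is even while roots have norm $2/\ell$ or $2/(\ell r)$. The roots therefore lie in $\Gamma^*$ only when every factor is simply laced and at level 1, as is the case in the orbifolds of \cite{RR}.

\section{Example 2: The $E_8\times E_8$ String on K3}\label{s.E8}

We now remove the $U(1)$ factors. Compactification on a smooth K3 gives 6d $\mathcal N=(1,0)$ supergravity, which has no graviphoton. The total instanton number must be 24, and we place 12 instantons in each $E_8$. The resulting vacua are tabulated in \cite{BIKMSV}. An $F_4$ bundle leaves $G_2$ with ten hypermultiplets in the $\mathbf7$, and a $G_2$ bundle leaves $F_4$ with five in the $\mathbf{26}$. The unbroken factors are at level 1.

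With two $F_4$ bundles, the unbroken subgroup of $E_8\times E_8$ is exactly $G_2\times G_2$. It is connected, simply connected and centerless. The lattices are those of \S\ref{s.triple}, so \eqref{G2delta} applies. Every nonzero subgroup $k'\cdot(\ZZ_3\times\ZZ_3)$ is the whole group and contains a class with $\delta=4/3$. By \S\ref{ss.large}, the coarseness at large volume is $k=3$. This saturates \eqref{general}.

With one bundle of each type, the unbroken group is $G_2\times F_4$, which is also centerless. The long roots of $F_4$ span a $D_4$ sublattice of $E_8$ with orthogonal complement $D_4$, and the nonzero classes of $D_4^*/D_4$ have minimal norm 1. If $q$ is the sum of a short root of $G_2$ and a short root of $F_4$, then
\be
\delta(q)=\frac23+\frac12=\frac76>1\,,
\ee
so the LWGC fails at large volume. For a site of $2\Gamma$, the $F_4$ component lies in $2D_4^*\subset D_4$. Then $\delta_0\leq2/3$, and the site is superextremal by \eqref{vacmass}. Hence $k=2$.

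This vacuum has $D=7/6$, the smallest possible value above 1. The threshold in \S\ref{s.holds} is therefore optimal.

\section{Example 3: The $Spin(32)/\ZZ_2$ String on K3}\label{s.SO32}

The preceding violations occur at charges that involve two gauge factors. In this section we use higher levels to violate the center bound with a simple group, and then to exceed it by a factor of six. The lattice $\Lambda$ now consists of the integer vectors in $\mathbb R^{16}$ with even sum, together with their translates by $(\frac12,\dots,\frac12)$.

We obtain both kinds of vacuum by Higgsing. With $\mathcal N=(1,0)$ supersymmetry, the vacua are the zeros of the hypermultiplet moment maps. We solve these equations at quadratic order. On the locus fixed by the unbroken group, the moment maps take values in its centralizer. In each case this centralizer acts with finite stabilizer on our solution, so the zero is transverse and survives higher-order corrections. Geometrically, a small vev is a small deformation of a smooth bundle, and \S\ref{ss.large} continues to apply.

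\subsection{A vacuum with gauge group $SO(3)$}\label{ss.SO3}

Consider $Sp(1)\times Sp(8)\subset SO(32)$, with $\mathbf{32}=(\mathbf2,\mathbf{16})$ and
\be
\mathbf{496}=(\mathbf3,\mathbf1)+(\mathbf1,\mathbf{136})+(\mathbf3,\mathbf{119})\,.
\ee
Choose the embedding whose Cartan subalgebra consists of the vectors
\be
(a+b_1,\dots,a+b_8,\,a-b_1,\dots,a-b_8)\,.
\ee
The two centers are generated by $(a,b_i)=(\frac12,0)$ and $(0,\frac12)$. Both vectors lie in $\Lambda$, so the corresponding subgroup of $Spin(32)/\ZZ_2$ is $SO(3)\times PSp(8)$. The first factor has embedding index 8. We can therefore reach instanton number 24 with an $SO(3)$ bundle of instanton number 3, which gives a compactification without vector structure \cite{BLPSSW}.

Such a bundle exists. Take a quartic K3 whose Picard group is generated by the hyperplane class $H$, with $H^2=4$. Let $Z$ consist of four coplanar points on it, no three of them collinear. Any plane through three of the points contains the fourth. This is the Cayley--Bacharach condition, which guarantees a locally free extension \cite[Thm.~5.1.1]{HuyLehn}
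\be
0\to\mathcal O\to E\to\mathcal I_Z(H)\to0\,.
\ee
A destabilizing subsheaf would be $\mathcal O(pH)$ with $p\geq1$, and this admits no nonzero map to $\mathcal O$ or $\mathcal I_Z(H)$. So $E$ is stable. By Donaldson's theorem \cite{Donaldson}, the associated $SO(3)$ bundle has an irreducible anti-self-dual connection. Its instanton number is $c_2-c_1^2/4=4-1=3$.

The index theorem gives $2\cdot3-3=3$ hypermultiplets for each copy of the $SO(3)$ triplet. Including the 20 moduli of K3, we obtain a $PSp(8)$ theory with $3\times\mathbf{119}+23\times\mathbf1$.

The $\mathbf{119}$ consists of traceless Hermitian $8\times8$ quaternionic matrices. Each hypermultiplet contains four such matrices, and the moment maps are sums of commutators between different matrices of the same hypermultiplet. They vanish if only one matrix in each hypermultiplet is nonzero. In the first hypermultiplet we choose a real diagonal matrix with distinct eigenvalues. In the second we choose a real symmetric matrix with all off-diagonal entries nonzero. An element of $Sp(8)$ commuting with both is a unit quaternion times the identity. The unbroken subgroup of $PSp(8)$ is thus
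\be
G=Sp(1)/\ZZ_2=SO(3)\,.
\ee
Its centralizer algebra in $\mf{sp}(8)$ is $\mf{so}(8)$, which is completely broken.\footnote{The classical centralizer of the bundle also contains the $\ZZ_2$ center of $Spin(32)/\ZZ_2$. Whether or not this survives in the quantum theory, it does not affect the weight lattice, and counting it would only change \eqref{center} to $k\leq2$.}

Under $Sp(1)\times SO(8)$ we have $\mathbf{119}=(\mathbf3,\mathbf{28})+(\mathbf1,\mathbf{35})$ and $\mathbf{136}=(\mathbf3,\mathbf1)+(\mathbf3,\mathbf{35})+(\mathbf1,\mathbf{28})$. After Higgsing, 49 triplets and 100 singlets remain. As a check, $n_H-n_V=247-3=244$, as anomaly cancellation requires. The number of triplets also matches the F-theory models with $\ZZ_2$ torsion \cite{AM}, in which $SO(3)$ lives on a curve of class $-4K$ and genus 49 in a Hirzebruch surface.

The generator $J_3$ of the unbroken $SO(3)$ has $a=0$ and $b_i=\frac12$. It is the lattice vector
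\be
v=\left(\tfrac12,\dots,\tfrac12,-\tfrac12,\dots,-\tfrac12\right),\qquad v^2=4\,.
\ee
A 10d state of charge $P$ has $J_3=s\equiv v\cdot P\in\ZZ$ and $q^2=s^2/4$, corresponding to level 8. The lattice $\Gamma^*=\ZZ v$ is the set $s\in4\ZZ$, so $\Gamma/\Gamma^*=\ZZ_4$.

All roots of $SO(32)$ have $|s|\leq1$. A vector with $s=2$ therefore has $P^2\geq4$, and $(1,1,1,1,0,\dots,0)$ attains this value. Hence
\be
\delta(s=2)=2-\frac12=\frac32>1\,.
\ee
In words, a superextremal state with $J_3=2$ would need $\alpha'm^2/4\leq1/2$, but no such charge appears below the first massive string level. Every nonzero subgroup of $\ZZ_4$ contains this class, so $k=4$ at large volume.

No lower level can give an $SO(3)$ counterexample of this kind. For $G=SO(3)$ at level $\ell$, the generator of $\Gamma^*$ has norm $\ell/2$. This must be even, so $\ell\in4\ZZ$, and $\ell=4$ is covered by \eqref{list}.

\subsection{Coarseness 10 and 12}\label{ss.twelve}

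Start instead from the standard embedding. Its gauge algebra is $\mf{su}(2)\oplus\mf{so}(28)$, and its charged matter consists of twenty half-hypermultiplets in the $(\mathbf2,\mathbf{28})$ \cite{GSW}. For $\ell=5$ or $6$, consider
\be
Sp(1)\times Sp(\ell-1)\times SO(32-4\ell)\subset SO(28)\,.
\ee
Let $SU(2)_{\rm diag}$ be the diagonal of this $Sp(1)$ and the original $SU(2)$. The components of $(\mathbf2,\mathbf{28})$ invariant under $SU(2)_{\rm diag}\times SO(32-4\ell)$ form one fundamental of $Sp(\ell-1)$. An invariant vev is thus a complex $(2\ell-2)\times20$ matrix $M$.

The moment maps of such a vev lie in the centralizer $\mf{sp}(\ell-1)$. They vanish if
\be
MM^T=0\,,\qquad MM^\dagger\propto\mathbf1\,.
\ee
These equations say that the rows of $M$ are proportional to an orthonormal basis of an isotropic subspace of $\mathbb C^{20}$. Such a subspace exists because $2\ell-2\leq10$. Since $M$ has full rank, an unbroken transformation must fix each of the $2\ell-2$ invariant vectors. This forces it to act on the first $4\ell-4$ directions of the $\mathbf{28}$ through $SU(2)_{\rm diag}$. So $Sp(\ell-1)$ is completely broken, and the gauge algebra is
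\be
\mf{su}(2)\oplus\mf{so}(32-4\ell)\,,
\ee
with the first factor at level $\ell$. The center of $SU(2)\times Spin(32-4\ell)$ is $\ZZ_2^3$, and half-integer isospins occur in the spectrum. Hence $z(G)=2$.

After a Weyl transformation, $\mf t$ is spanned by $(1^{2\ell},0^{16-2\ell})$ and the last $16-2\ell$ coordinate vectors. Then $\Lambda_\perp=A_{2\ell-1}$, and the minimal norms of its glue classes \cite{CS} give
\be
\Gamma/\Gamma^*=\ZZ_{2\ell}\,,\qquad\delta(j)=\frac{j(2\ell-j)}{4\ell}\,,\qquad0\leq j<2\ell\,.
\ee
For $\ell=5$, every nonzero subgroup of $\ZZ_{10}$ contains $j=4$ or $5$, where $\delta=6/5$ and $5/4$. For $\ell=6$, every nonzero subgroup of $\ZZ_{12}$ contains $j=4$ or $6$, where $\delta=4/3$ and $3/2$. The coarseness at large volume is therefore
\be
k=10\quad(\ell=5)\,,\qquad k=12\quad(\ell=6)\,.
\ee
Both values saturate \eqref{general}. The first also shows that the restriction $\ell\leq4$ on $SU(2)$ in \eqref{list} is sharp.

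\section{Example 4: Line Bundles and Large Coarseness}\label{s.lines}

When $U(1)$ factors are present, the center bound says nothing about $k$. The method of \S\ref{ss.large} still applies, and $\Lambda_\perp$ can now have a large prime determinant.

\subsection{The background}

We remain in the $Spin(32)/\ZZ_2$ theory. Let $e_1,\dots,e_{16}$ be the coordinate vectors, and consider the following elements of $\Lambda$:
\be
\begin{aligned}
U_1&=e_1-e_3+e_9-e_{12}\,,&\qquad U_4&=-e_4+e_5-e_{10}+e_{11}\,,\\
U_2&=-e_2+e_3+e_6-e_8\,,&U_5&=-e_1+e_2\,,\\
U_3&=e_4-e_5-e_6+e_7\,,&U_6&=-e_9+e_{10}\,.
\end{aligned}
\ee
Their sum is $e_7-e_8+e_{11}-e_{12}$, which has norm 4.

The K3 lattice contains two copies of $E_8(-1)$, and their antidiagonal is a primitive sublattice $E_8(-2)$. Choose the positive 3-plane of self-dual forms generically in its orthogonal complement. The integral anti-self-dual classes are then exactly $E_8(-2)$. None of them has square $-2$, so the 3-plane belongs to a smooth Ricci-flat metric \cite{Aspinwall}. Since $A_6\subset E_8$, we can choose six such classes with $\eta_a\cdot\eta_b=-2(1+\delta_{ab})$. We turn on the abelian flux
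\be
\frac{F}{2\pi}=\sum_{a=1}^6U_a\otimes\eta_a\ \in\ \Lambda\otimes H^2({\rm K3},\ZZ)\,.
\ee
It is properly quantized and supersymmetric. Its instanton number is
\be
-\frac12\sum_{a,b}(U_a\cdot U_b)(\eta_a\cdot\eta_b)=\sum_aU_a^2+\Big(\sum_aU_a\Big)^2=20+4=24\,,
\ee
so the Bianchi identity is satisfied.

The six $U(1)$s along the flux acquire St\"uckelberg masses \cite{GSW,Honecker}. The massless Cartan subalgebra $\mf t$ is the orthogonal complement of the $U_a$. The roots in $\mf t$ are $\pm(e_4+e_5)$ and those of the last four coordinates, so the gauge algebra is $\mf{su}(2)\oplus\mf{so}(8)\oplus\mf u(1)^5$.

\subsection{LWGC violation}

Suppose that $\sum_ax_aU_a\in\Lambda$. Its last four entries vanish, so all its entries are integers. Entries $12,8,7,11,1,9$ are $-x_1$, $-x_2$, $x_3$, $x_4$, $x_1-x_5$ and $x_1-x_6$, so all the $x_a$ are integers. The $U_a$ are therefore a basis of $\Lambda_\perp$, and
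\be
|\Gamma/\Gamma^*|=\det\begin{pmatrix}
4&-1&0&0&-1&-1\\
-1&4&-1&0&-1&0\\
0&-1&4&-2&0&0\\
0&0&-2&4&0&-1\\
-1&-1&0&0&2&0\\
-1&0&0&-1&0&2
\end{pmatrix}=263\,.
\ee
This matrix is the reduced Laplacian of a graph with twelve edges, and $\Lambda_\perp$ is its lattice of cuts \cite{BHN}. Because 263 is prime, it suffices to find one site with $\delta>1$.

Take $q=\pi(P)$ with $P=e_1+e_4+e_7+e_9$. This is also the projection of
\be
w=P-\tfrac12(U_1+U_3)=\tfrac12(e_1+e_3+e_4+e_5+e_6+e_7+e_9+e_{12})\,.
\ee
We have $w^2=2$ and $w\cdot U_5=-\frac12$. Removing the component along $U_5$ gives
\be
q^2\leq2-\frac18\,.
\ee
Next, the four vectors
\be
e_1+e_2+e_3\,,\qquad e_4+e_5\,,\qquad e_6+e_7+e_8\,,\qquad e_9+e_{10}+e_{11}+e_{12}
\ee
lie in $\mf t$, have disjoint supports, and each have inner product 1 with $P$. Any $P'\in\Lambda$ with $\pi(P')=q$ has these same inner products. Its last four entries vanish, so it is an integer vector. It must then have a nonzero entry in each of the four blocks, and $P'^2\geq4$. Therefore
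\be
\delta(q)=2-\frac{q^2}{2}\geq\frac{17}{16}>1\,.
\ee
By \S\ref{ss.large}, the coarseness at sufficiently large volume is
\be
k=263\,.
\ee
Many sites outside $263\,\Gamma$ are superextremal, including all those in $\Gamma^*$. But no smaller multiple of $\Gamma$ is completely populated.

\section{Discussion}\label{s.disc}

The center of the gauge group does not by itself limit LWGC violation. Centerless groups can violate the LWGC in supersymmetric, weakly coupled string vacua, and they can do so at infinitely many sites. In the heterotic string, the bound that holds in general is \eqref{general}, which involves the levels and the root lengths as well as the center. Our examples saturate it both through the root lengths and through the level.

The proposal of \cite{RR} remains correct on a definite domain. It holds in every perturbative heterotic vacuum with $D\leq1$, and no larger threshold works. This does not mean that every vacuum with $D>1$ violates it, since states outside the vacuum module may fill the missing sites.

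The relation \eqref{duality} between superextremal particles and confined monopoles is not contradicted by our results. Under the assumptions of \cite{Confined,RR} it holds in our 7d example, where the confined monopoles have fractional pairing with the W-bosons. We have not constructed the corresponding flux tubes in the K3 vacua. The $G_2\times G_2$ vacuum is a particularly sharp test, because its gauge group has no center, fundamental group or disconnected component that could label a stable vortex.

Two quantitative questions remain. In the K3 examples, any finite set of sites with $\delta>1$ violates the LWGC at large enough volume, but we have not determined whether infinitely many do so at a fixed volume. We also made no attempt to maximize $k$ in \S\ref{s.lines}. Any universal bound on the coarseness must be at least 263, and finding the true maximum is an open problem even for line bundles on K3.

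\begin{thebibliography}{99}

\bibitem{AMNV} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa, ``The string landscape, black holes and gravity as the weakest force,'' arXiv:hep-th/0601001.

\bibitem{HRR15} B.~Heidenreich, M.~Reece and T.~Rudelius, ``Sharpening the Weak Gravity Conjecture with dimensional reduction,'' arXiv:1509.06374.

\bibitem{HRR16} B.~Heidenreich, M.~Reece and T.~Rudelius, ``Evidence for a sublattice weak gravity conjecture,'' arXiv:1606.08437.

\bibitem{MSS} M.~Montero, G.~Shiu and P.~Soler, ``The Weak Gravity Conjecture in three dimensions,'' arXiv:1606.08438.

\bibitem{HL} B.~Heidenreich and M.~Lotito, ``Proving the Weak Gravity Conjecture in perturbative string theory, Part I: The bosonic string,'' arXiv:2401.14449.

\bibitem{Confined} M.~Etheredge, B.~Heidenreich, N.~Pittman, S.~Rauch, M.~Reece and T.~Rudelius, ``Confined monopoles and failure of the Lattice Weak Gravity Conjecture,'' arXiv:2502.14951.

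\bibitem{RR} M.~Reece and T.~Rudelius, ``Nonabelian Lattice Weak Gravity Conjecture and monopole confinement,'' arXiv:2603.04494.

\bibitem{Saraswat} P.~Saraswat, ``Weak gravity conjecture and effective field theory,'' arXiv:1608.06951.

\bibitem{DM} K.~R.~Dienes and J.~March-Russell, ``Realizing higher-level gauge symmetries in string theory: New embeddings for string GUTs,'' arXiv:hep-th/9604112.

\bibitem{HRR17} B.~Heidenreich, M.~Reece and T.~Rudelius, ``The Weak Gravity Conjecture and emergence from an ultraviolet cutoff,'' arXiv:1712.01868.

\bibitem{LLW} S.-J.~Lee, W.~Lerche and T.~Weigand, ``Tensionless strings and the Weak Gravity Conjecture,'' arXiv:1808.05958.

\bibitem{CKS} C.~Fierro Cota, A.~Klemm and T.~Schimannek, ``State counting on fibered CY 3-folds and the non-Abelian Weak Gravity Conjecture,'' arXiv:2012.09836.

\bibitem{Sen} A.~Sen, ``Black hole solutions in heterotic string theory on a torus,'' arXiv:hep-th/9411187.

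\bibitem{LNP} G.~Lockhart, L.~Novelli and Y.~Proto, ``String probes, simple currents, and the no global symmetries conjecture,'' arXiv:2605.12594.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer (1999), Ch.~4.

\bibitem{Gepner} D.~Gepner, ``New conformal field theories associated with Lie algebras and their partition functions,'' Nucl.\ Phys.\ B \textbf{290} (1987) 10.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press (1990).

\bibitem{BFM} A.~Borel, R.~Friedman and J.~W.~Morgan, ``Almost commuting elements in compact Lie groups,'' arXiv:math/9907007.

\bibitem{Triples} J.~de Boer, R.~Dijkgraaf, K.~Hori, A.~Keurentjes, J.~Morgan, D.~R.~Morrison and S.~Sethi, ``Triples, fluxes, and strings,'' arXiv:hep-th/0103170.

\bibitem{BIKMSV} M.~Bershadsky, K.~Intriligator, S.~Kachru, D.~R.~Morrison, V.~Sadov and C.~Vafa, ``Geometric singularities and enhanced gauge symmetries,'' arXiv:hep-th/9605200.

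\bibitem{BLPSSW} M.~Berkooz, R.~G.~Leigh, J.~Polchinski, J.~H.~Schwarz, N.~Seiberg and E.~Witten, ``Anomalies, dualities, and topology of $D=6$ $N=1$ superstring vacua,'' arXiv:hep-th/9605184.

\bibitem{HuyLehn} D.~Huybrechts and M.~Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press (2010).

\bibitem{Donaldson} S.~K.~Donaldson, ``Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles,'' Proc.\ London Math.\ Soc.\ \textbf{50} (1985) 1.

\bibitem{AM} P.~S.~Aspinwall and D.~R.~Morrison, ``Non-simply-connected gauge groups and rational points on elliptic curves,'' arXiv:hep-th/9805206.

\bibitem{GSW} M.~B.~Green, J.~H.~Schwarz and P.~C.~West, ``Anomaly-free chiral theories in six dimensions,'' Nucl.\ Phys.\ B \textbf{254} (1985) 327.

\bibitem{Aspinwall} P.~S.~Aspinwall, ``K3 surfaces and string duality,'' arXiv:hep-th/9611137.

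\bibitem{Honecker} G.~Honecker, ``Massive $U(1)$s and heterotic five-branes on K3,'' arXiv:hep-th/0602101.

\bibitem{BHN} R.~Bacher, P.~de la Harpe and T.~Nagnibeda, ``The lattice of integral flows and the lattice of integral cuts on a finite graph,'' Bull.\ Soc.\ Math.\ France \textbf{125} (1997) 167.

\end{thebibliography}

\end{document}
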